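\documentclass{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cS}{\mathcal S}

\begin{document}

\begin{frontmatter}
\title{On a short construction of nearly optimal local arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-uniform local arc is a family of disjoint $k$-sets of points of $\PG(2,q)$, any two of which together form an arc. For fixed $k\geq2$, Ihringer and Zhou proved that such a family has $O(q^{3/2})$ members. For $q=p^m$ with $m$ fixed, they constructed examples with $\Omega(q^{d_m})$ members, where $1.1167\leq d_m<1.25$. We give a short and elementary proof of their theorem. A single construction, based on digit reversal and the Pythagorean theorem, covers every $m$ and uses neither square-difference-free sets nor number fields. It yields $q^{3/2-o(1)}$ members as $p\to\infty$ through all primes, and this exponent is best possible.
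\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

In a locally repairable code (LRC), a lost symbol can be restored from a few of the others \cite{GHSY}. How long an optimal code of this kind can be over a given field is, for some parameters, a question about the projective plane $\PG(2,q)$. This note concerns the configurations behind one such question.

An \emph{arc} is a set of points, no three of them collinear. Following Ihringer and Zhou \cite{IZ}, a family $\cS$ of $k$-sets of points of $\PG(2,q)$ is a \emph{$k$-uniform local arc} if any two distinct members
\begin{itemize}
\item are disjoint, and
\item have a union which is an arc.
\end{itemize}
Its \emph{size} is the number $|\cS|$ of members.

Cutting a conic into pieces gives examples of size about $q/k$. By \cite[Theorem~6]{FTFCX}, a $4$-uniform local arc of size $b$ exists if and only if there is a $q$-ary Singleton-optimal LRC of length $4b$, minimum distance $6$ and locality $3$ with disjoint repair groups. The codes constructed in \cite{FTFCX,XL} have length linear in $q$.

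The main theorem of Ihringer and Zhou \cite[Theorem~1.1]{IZ} has two parts, both for fixed $k\geq2$. First, every $k$-uniform local arc satisfies
\begin{equation}\label{eq:IZupper}
|\cS|\leq\left(\frac{\sqrt2}{k\sqrt{k-1}}+o(1)\right)q^{3/2}
\end{equation}
as $q\to\infty$. Second, if $m$ is fixed and $q=p^m$ with $p\to\infty$ through the odd primes, then there are $k$-uniform local arcs of size $\Omega(q^{d_m})$, where
\begin{equation}\label{eq:IZlower}
d_m=\begin{cases}
1.1167+0.1167/m, & m\text{ odd};\\
1.1167, & m=4;\\
1.25-0.2666/m, & m\equiv2\pmod4;\\
1.25-0.7666/m, & m\equiv0\pmod4,\ m>4.
\end{cases}
\end{equation}

We prove both parts in the following explicit form.

\begin{theorem}\label{thm:main}
Let $k\geq2$ be an integer.
\begin{enumerate}[label=(\roman*)]
\item If $\cS$ is a $k$-uniform local arc in $\PG(2,q)$ with at least two members, then
\[
|\cS|\leq\frac{q+1}{k}\left(2+\sqrt{\frac{2q}{k-1}}\right).
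\]
\item Let $m,n$ be positive integers, let $p\geq(8kmn)^{2n+2}$ be a prime, and let $q=p^m$. Then $\PG(2,q)$ contains a $k$-uniform local arc $\cS$ with
\[
|\cS|\geq\frac{q^{\frac32-\frac{3}{2n+2}}}{8\,(16kmn)^{mn}}.
\]
\end{enumerate}
\end{theorem}

Part (i) implies \eqref{eq:IZupper}. Part (ii) with $n=5$ gives size $\Omega(q^{5/4})$, and every exponent in \eqref{eq:IZlower} is smaller than $5/4$. Hence Theorem~\ref{thm:main} contains the whole of \cite[Theorem~1.1]{IZ}.

We may also take $n=\lfloor\sqrt{\log p/\log\log p}\rfloor$. For fixed $k$ and $m$, both $n\log(16kmn)$ and $(\log q)/n$ are then $O(\sqrt{\log p\log\log p})$. In particular, the hypothesis on $p$ holds when $p$ is large, and we obtain the correct exponent.

\begin{corollary}\label{cor:sharp}
Fix $k\geq2$ and $m\geq1$. There is a constant $C$ such that, for all sufficiently large primes $p$ and $q=p^m$, the largest size of a $k$-uniform local arc in $\PG(2,q)$ lies between
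\[
q^{3/2}\exp\left(-C\sqrt{\log q\log\log q}\right)\quad\text{and}\quad Cq^{3/2}.
\]
Consequently, over these fields there are Singleton-optimal LRCs of length $q^{3/2-o(1)}$, minimum distance $6$ and locality $3$ with disjoint repair groups.
\end{corollary}

The construction in \cite{IZ} builds on the induced point--line matchings of Hunter, Pohoata, Verstra\"ete and Zhang \cite{HPVZ}, which develop an idea of Sz\H{o}nyi \cite{Szonyi}. For prime fields it uses Ruzsa's square-difference-free sets \cite{Ruzsa} with a special set of residues modulo $205$ from \cite{BG}. Four further cases are needed for extension fields. Later, Pohoata \cite{Pohoata} replaced Ruzsa's sets by the integers of trace zero in a totally real number field and reduced them modulo a prime ideal of degree one. For each prime $r\geq5$, this gives induced matchings of size $\Omega(p^{3/2-2/(r-1)})$ for the primes $p\equiv\pm1\pmod r$. The corresponding bound for local arcs over these prime fields is stated in \cite[Theorem~5.1]{IZ}, where an analogue for prime powers is described as plausible. Corollary~\ref{cor:sharp} removes the congruence condition and provides this analogue for every fixed $m$.

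We keep three ideas from these papers. The use of parabolas comes from \cite{Szonyi,HPVZ}. Placing the $k$ points of one member on a different scale from the members themselves comes from \cite{IZ}. Imposing a single trace condition, so that an unwanted incidence is excluded by a positive definite form, is Pohoata's idea \cite{Pohoata}. The new step is to find such a form, up to a small error, directly in $\F_q$ (Lemma~\ref{le:inner}). It relies on digit reversal as in the van der Corput sequence \cite{vdC}. Combining small digits with Euclidean convexity goes back to Behrend \cite{Behrend}.

Section~\ref{sec:upper} proves part (i) of Theorem~\ref{thm:main} and Section~\ref{sec:cons} proves part (ii). Neither proof uses any of the results quoted above. Section~\ref{sec:fut} contains a consequence for induced matchings and two questions.

\section{Upper bounds}\label{sec:upper}

We use the standard variance count for the intersection numbers of a point set; see, for instance, \cite{MP}. It takes the place of the expander mixing lemma in \cite{IZ}, which gives the same leading term and better lower-order terms.

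\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
The union of the members of $\cS$ has $x=k|\cS|$ points. Let $x_\ell$ be the number of them on the line $\ell$. Double counting gives $\sum_\ell x_\ell=(q+1)x$ and $\sum_\ell x_\ell(x_\ell-1)=x(x-1)$. Put $\mu=x/(q+1)$. There are fewer than $(q+1)^2$ lines, so
\[
\sum_\ell(x_\ell-\mu)^2\leq(x^2+qx)-2x^2+x^2=qx.
\]
Exactly $(k-1)x/2$ pairs of points lie in a common member of $\cS$. Each such pair spans a line with $x_\ell=2$, and so these lines are distinct. Therefore $\frac{(k-1)x}{2}(\mu-2)^2\leq qx$, whence $\mu\leq2+\sqrt{2q/(k-1)}$. The bound follows from $|\cS|=(q+1)\mu/k$.
\end{proof}

\section{Constructions}\label{sec:cons}

Let $q=p^m$ and let $\Tr:\F_q\to\F_p=\Z/p\Z$ be the trace. The map
\[
\psi:\F_q\to\R/\Z,\qquad \psi(y)=\Tr(y)/p,
\]
is additive and takes each of the values $0,\frac1p,\dots,\frac{p-1}{p}$ exactly $q/p$ times. For prime $q$ it is simply $y\mapsto y/p$. We write $\|\theta\|$ for the distance from $\theta$ to the nearest integer. For $a,b\in\Z^N$, we write $a\cdot b$ for the usual inner product, $|a|$ for the Euclidean length, and $|a|_1$ for the sum of the absolute values of the coordinates.

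\subsection{Inner products from digit reversal}

Write the coordinates of one vector as digits to the left of the radix point, and those of another vector, in mirror order, to its right. If the digits are small, then the first fractional digit of the product of the two numbers is the inner product of the vectors.

\begin{example}
In base $100$, the vectors $(1,2,3)$ and $(2,1,3)$ give the numbers $03\,02\,01$ and $0.02\,01\,03$. Their product is $607.\mathbf{13}\,07\,03$, and the inner product is $13$.
\end{example}

To do the same modulo $p$ in base $B$, we replace the fraction $B^{-s}$ by the residue $\lfloor p/B^s\rfloor$.

\begin{lemma}\label{le:inner}
Let $n\geq1$ and $B\geq2$ be integers with $B^{n+1}\leq p$, and put $N=mn$. There are additive maps $u,v:\Z^N\to\F_q$, nonzero on every standard basis vector, such that
\begin{equation}\label{eq:inner}
\left\|\psi\bigl(u(a)v(b)\bigr)-\frac{a\cdot b}{B}\right\|\leq\frac{|a|_1|b|_1}{B^2}
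\qquad\text{for all }a,b\in\Z^N.
\end{equation}
\end{lemma}

\begin{proof}
Take dual bases $\alpha_1,\dots,\alpha_m$ and $\beta_1,\dots,\beta_m$ of $\F_q$ over $\F_p$, so that $\Tr(\alpha_r\beta_{r'})$ is $1$ for $r=r'$ and $0$ otherwise. Label the standard basis of $\Z^N$ as $e_{r,s}$ with $1\leq r\leq m$ and $1\leq s\leq n$, and define
\[
u(e_{r,s})=B^{s-1}\alpha_r,\qquad v(e_{r,s})=\lfloor p/B^s\rfloor\beta_r.
\]
These elements are nonzero, as their integer coefficients lie between $1$ and $p-1$.

By additivity and the triangle inequality, it suffices to check \eqref{eq:inner} for $a=e_{r,s}$ and $b=e_{r',t}$. If $r\neq r'$, both terms on the left vanish. If $r=r'$, then $\psi(u(a)v(b))$ is represented by the real number $\theta=B^{s-1}\lfloor p/B^t\rfloor/p\geq0$, and
\[
0\leq B^{s-t-1}-\theta\leq B^{s-1}/p\leq B^{-2}.
\]
Thus $\theta$ is within $B^{-2}$ of an integer if $s>t$, is within $B^{-2}$ of $1/B$ if $s=t$, and lies in $[0,B^{-2}]$ if $s<t$.
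\end{proof}

\subsection{Constructions for $q$ prime or prime power}

We choose points $(v(z),Y)$ of the affine plane $\F_q^2\subset\PG(2,q)$ for which $\psi(Y)$ is close to $|z|^2/B$. A point on a secant will then force a right angle in $\Z^N$ over a short hypotenuse. The vectors $z$ come in clusters which are too far apart for such an angle to involve two of them.

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
Put
\[
N=mn,\qquad R=p^{1/(2n+2)},\qquad M=\left\lfloor\frac{R}{8kN}\right\rfloor,\qquad B=(8kNM)^2.
\]
The hypothesis on $p$ says that $M\geq1$. Since $B\leq R^2$, we have $B^{n+1}\leq p$, so Lemma~\ref{le:inner} provides maps $u$ and $v$. Set $\delta=1/(8B)$. By \eqref{eq:inner},
\begin{equation}\label{eq:error}
\left\|\psi\bigl(u(a)v(b)\bigr)-\frac{a\cdot b}{B}\right\|\leq\delta
\quad\text{if }|a|_1\leq4kNM\text{ and }|b|_1\leq2kNM.
\end{equation}

Fix a standard basis vector $e$ of $\Z^N$. Let $A=\{0,2k,\dots,2k(M-1)\}^N$ and
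\[
T=\left\{(a,y)\in A\times\F_q:\ \bigl\|\psi(y)-|a|^2/B\bigr\|\leq\delta\right\}.
\]
For $\tau=(a,y)\in T$ and $0\leq i<k$, define the point
\[
P_i(\tau)=\bigl(v(a+ie),\ y+u(2a+ie)\,v(ie)\bigr).
\]
Let $S_\tau=\{P_0(\tau),\dots,P_{k-1}(\tau)\}$ and $\cS=\{S_\tau:\tau\in T\}$. Each $S_\tau$ has $k$ distinct points, because $v(e)\neq0$ and $k<p$.

The vectors $a+ie$ all lie in $[0,2kM]^N$. Hence \eqref{eq:error} applies whenever the argument of $u$ is a sum of two of them and the argument of $v$ is a difference of two of them. In particular, since $|a|^2+(2a+ie)\cdot ie=|a+ie|^2$, the second coordinate $Y$ of $P_i(\tau)$ satisfies
\begin{equation}\label{eq:height}
\bigl\|\psi(Y)-|a+ie|^2/B\bigr\|\leq2\delta.
\end{equation}

\medskip
\noindent\emph{The secants.}
Fix $\tau=(a,y)\in T$ and $i\neq j$, and write $z_i=a+ie$ and $z_j=a+je$. By additivity,
\[
P_j(\tau)-P_i(\tau)=(j-i)\,v(e)\,\bigl(1,\ 2u(a)+(i+j)u(e)\bigr),
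\]
so the line $\ell$ through these two points has slope $u(z_i+z_j)$. We claim that, for $\tau'=(a',y')\in T$ and $0\leq h<k$,
\begin{equation}\label{eq:claim}
P_h(\tau')\in\ell\quad\Longrightarrow\quad\tau'=\tau\text{ and }h\in\{i,j\}.
\end{equation}

Suppose that $P_h(\tau')\in\ell$ and put $w=a'+he$. The second coordinates $Y$ of $P_i(\tau)$ and $Y'$ of $P_h(\tau')$ satisfy
\[
Y'-Y=u(z_i+z_j)\,v(w-z_i).
\]
Apply $\psi$, using \eqref{eq:height} twice on the left and \eqref{eq:error} on the right. We find that the integer
\[
D=|w|^2-|z_i|^2-(z_i+z_j)\cdot(w-z_i)=(w-z_i)\cdot(w-z_j)
\]
satisfies $\|D/B\|\leq5\delta<1/B$. So $B$ divides $D$. As $|D|\leq N(2kM)^2<B$, we have $D=0$.

By the Pythagorean theorem, $|w-z_i|\leq|z_j-z_i|<k$. Hence
\[
|a'-a|\leq|w-z_i|+|h-i|<2k,
\]
and the definition of $A$ forces $a'=a$. Now $0=D=(h-i)(h-j)$, so $h\in\{i,j\}$. Finally, $P_h(\tau')$ and $P_h(\tau)$ have the same first coordinate and lie on the non-vertical line $\ell$. They therefore coincide, and $y'=y$. This proves \eqref{eq:claim}.

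Since $k\geq2$, every point of $S_\tau$ lies on a secant of $S_\tau$, so \eqref{eq:claim} shows that the sets $S_\tau$ are pairwise disjoint. Among any three points of $S_\tau\cup S_{\tau'}$, two belong to the same member, and by \eqref{eq:claim} their line misses the third. Thus $\cS$ is a $k$-uniform local arc of size $|T|$.

\medskip
\noindent\emph{The size.}
A closed interval of length $2\delta$ in $\R/\Z$ contains at least $\lfloor2\delta p\rfloor$ multiples of $1/p$. This number is at least $\delta p$, because $p\geq B^2\geq8B$. So every $a\in A$ occurs in at least $\delta q$ pairs of $T$. Using $M\geq R/(16kN)$ and $B\leq R^2$, we get
\[
|T|\geq\frac{qM^N}{8B}\geq\frac{qR^{N-2}}{8\,(16kN)^N}.
\]
It remains to note that $R^{N-2}\geq R^{m(n-2)}=q^{\frac12-\frac{3}{2n+2}}$.
\end{proof}

\section{Concluding Remarks}\label{sec:fut}

For $k=2$, pair each point $P_0(\tau)$ with the line spanned by $S_\tau$. By \eqref{eq:claim}, these pairs form an induced matching in the point--line incidence graph of $\F_q^2$; this passage from local arcs to matchings is observed in \cite[Lemma~2.1]{IZ}. Hence there are induced matchings of size $q^{3/2-o(1)}$ for $q=p^m$ with $m$ fixed, as $p\to\infty$ through all primes. For $m=1$, this extends \cite[Theorem~1.3]{Pohoata}, which gives the exponent $3/2-\varepsilon$ on a set of primes of positive density depending on $\varepsilon$.

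We have not optimized the constants, and Theorem~\ref{thm:main} (ii) says nothing about the small planes examined by computer in \cite{IZ}. Like the construction given there, ours needs a large characteristic. Do $k$-uniform local arcs of size $q^{3/2-o(1)}$ also exist when $p$ is fixed and $m\to\infty$?

A second question is whether the exponential factor in Corollary~\ref{cor:sharp} can be removed. We do not know whether $2$-uniform local arcs of size $\Omega(p^{3/2})$ exist in planes of prime order $p$.

\end{document}
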